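\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\md}{\mathrm{md}}
\newcommand{\SRF}{\mathrm{SRF}}
\newcommand{\CRB}{\mathrm{CRB}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
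\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{alg}{Algorithm}
\numberwithin{equation}{section}

\begin{document}
\title{Minimax Optimal and Efficient Subspace Methods for Multi-snapshot Spectral Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider locating a fixed number of point sources from $L$ snapshots of $M$ noisy Fourier measurements. The best known non-asymptotic bounds for the mean squared error of ESPRIT exceed the Cram\'er-Rao bound by a factor of order $M^3$. We close this gap for every support set and every noise level. For ESPRIT itself we gain a factor $M^2$ when there are enough snapshots. A smoothed version of ESPRIT gains the full factor $M^3$, and needs an effective sample size of order $\log M$ instead of $M$. Above a further threshold, one Gauss-Newton step attains the Cram\'er-Rao bound up to a factor $1+\epsilon$. Lower bounds for arbitrary estimators show that our rate, which contains a term quartic in the noise level, is locally minimax at every support in the resolvable regime, and that the logarithm is needed.
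\end{abstract}

\section{Introduction}

\subsection{Problem formulation and motivation}

Let $\Omega=\{\omega_j\}_{j=1}^S\subseteq\T=\R/\mathbb Z$ be the locations of $S$ point sources. An array of $M$ sensors records
\[
y(t_\ell)=\Phi x(t_\ell)+e(t_\ell)\in\C^M,\qquad \ell=1,\dots,L.
\]
The columns of $\Phi=\Phi_M(\Omega)$ are the vectors $\phi(\omega_j)=(e^{-2\pi ik\omega_j})_{k=0}^{M-1}$. The amplitudes $x(t_\ell)\in\C^S$ are unknown, and the noise entries have variance $\nu^2$. The task is to estimate $\Omega$, given $S$. Accuracy is measured by the matching distance
\[
\md(\hat\Omega,\Omega)=\min_\pi\max_j|\hat\omega_{\pi(j)}-\omega_j|_\T ,
\]
where $\pi$ ranges over permutations. Let $\Delta$ be the minimum separation of $\Omega$, with $\Delta=1$ if $S=1$. We put $\Delta_*=\min\{\Delta,1/M\}$ and define the super-resolution factor by $\SRF=1/(M\Delta_*)\ge1$.

Let $X=\frac1L\sum_\ell x(t_\ell)x(t_\ell)^*$. Our bounds involve a signal strength $s$ and an \emph{effective sample size} $N$:
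\begin{equation}\label{eq:N}
s=\sigma_S(\Phi)\sqrt{\lambda_S(X)},\qquad
\frac1N=\frac1L\Big(\frac{\nu^2}{s^2}+\frac{\nu^4}{s^4}\Big).
\end{equation}

Li, Zhu, Gao and Liao \cite{LZGL} analyzed MUSIC \cite{Schmidt} and ESPRIT \cite{RK} in this model when $\nu\le s$. Their main bound for ESPRIT, valid at large signal-to-noise ratio (SNR), is $\E\,\md^2\lesssim_S M/N$. For equispaced clumps and well-conditioned $X$, their Cram\'er-Rao bound (CRB) for unbiased estimators has order $1/(M^2N)$. The two agree in $\nu$, $L$ and $\SRF$, but differ by $M^3$. This leaves the question: \emph{what is the smallest possible error, in all of the parameters, and does a subspace method achieve it?}

\subsection{Main results}

None of the following results requires $\nu\le s$ or a geometric model for $\Omega$.
\begin{enumerate}[(a)]
\item For ESPRIT, $\E\,\md^2\lesssim S^6/(MN)+S^2M^2/N^2$ for all $L$ and $\nu$ (Theorem \ref{thm:esprit}).
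\item A smoothed version of ESPRIT has $\E\,\md^2\lesssim S^8/(M^2N)$ once $N\gtrsim S^4\log M$ (Theorem \ref{thm:smooth}). For separated clumps of at most $\lambda$ points and $\kappa=\lambda_S(X)$, this rate is, up to factors depending on $S$,
\begin{equation}\label{eq:rate}
\cR=\frac{\SRF^{2\lambda-2}\,\nu^2}{\kappa LM^3}+\frac{\SRF^{4\lambda-4}\,\nu^4}{\kappa^2LM^4}.
\end{equation}
\item Under Gaussian noise, one further step has mean squared error at most $1+\epsilon$ times the stochastic CRB, provided $N\ge\Lambda(\SRF^2+\log M)$ (Theorem \ref{thm:eff}). The factor $\Lambda$ is polynomial in $S$, $1/\epsilon$, $\nu/s$ and the condition number of $X$.
\item Near any support, every estimator has risk $\gtrsim_S\min\{\Delta_*^2,1/(M^2N)\}$ (Theorem \ref{thm:lower}). So the rate in (b) is optimal when $N\ge\SRF^2$, and $N\gtrsim_S\SRF^2$ is necessary for resolving the sources. The $\log M$ in (b) is also necessary (Theorem \ref{thm:log}).
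\end{enumerate}

\subsection{Comparison and connection to other works}

Yang \cite{Yang} bounded the error of ESPRIT and spatially smoothed ESPRIT at all noise levels, with a higher power of $1/\sigma_S(\Phi)$. The strongest previous result that we know of is due to Huang and Liu \cite[Theorem 3.3]{HL}. For Gaussian noise with $\nu\le s$ and $N\gtrsim SM$, they show $\md^2\lesssim S^3M/N$ with high probability. This weakens the SNR condition of \cite{LZGL} but keeps the gap $M^3$. For fixed $S$, result (a) improves their bound by a factor of order $\min\{M^2,N/M\}$, and (b) improves it by $M^3$. Unlike \cite{HL}, we assume $M>S^2$, as does the clumps estimate used in \cite{LZGL}.

Classical theory fixes the array and the sources and lets $L\to\infty$. It gives the CRB \cite{SN89,SN90}, the variance of ESPRIT \cite{RH}, and the efficiency of weighted subspace fitting and related methods \cite{SS,OVK}. It does not say how large $L$ must be as $M$ or $\SRF$ grows, which is the content of (c). The CRB for one cluster was expanded in \cite{Lee}. For a single snapshot, errors of order $M^{-3/2}$, up to logarithms, are known for separated sources \cite{DELZ,FLL}. Optimal single-snapshot rates for clusters appear in \cite{BGY,Wen}.

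We use several existing ideas. From \cite{HL} we take the device of writing the ESPRIT matrix in the Fourier basis as a diagonal matrix plus a perturbation, which is controlled by the projection of $\Phi$ onto the empirical noise space. Spatial smoothing is classical \cite{SWK}, as are weighted shift equations \cite{ES} and one-step estimators \cite{vdV}. Lemma \ref{lem:window} is a standard use of a polynomial of Hal\'asz \cite{Halasz}.

\subsection{Organization}

Section \ref{sec:ass} states the assumptions, and Section \ref{sec:space} treats the signal space. Sections \ref{sec:esprit} and \ref{sec:sr} give the upper bounds. Section \ref{sec:crb} concerns the CRB and the lower bounds. Section \ref{sec:disc} lists what remains open, and Section \ref{sec:proofs} contains the proofs.

\subsection{Notation}

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, and $\odot$ for the entrywise product. Singular values $\sigma_k$ and eigenvalues $\lambda_k$ are in decreasing order. The projection onto the range of $B$ is $P_B$, and $P_B^\perp=I-P_B$. Rows are indexed from $0$, and $\delta_a$ is a coordinate vector. The matrices $J_0$ and $J_1$ delete the last and the first row. We put $z_j=e^{-2\pi i\omega_j}$ and $D=\diag(z_j)$. The positive constants $c,C$ and those implied by $\lesssim$ depend only on the sub-Gaussian parameter $\tau$ below, unless a subscript indicates otherwise.

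\section{Assumptions and covariance matrices}\label{sec:ass}

The following is in force throughout.

\begin{assumption}
\begin{enumerate}[(a)]
\item $\Omega$ consists of $S$ distinct points, and $M\ge S^2+1$.
\item The amplitudes are deterministic and $X$ is positive definite. In particular $L\ge S$.
\item The real and imaginary parts of all noise entries are independent. Each such variable $\xi$ has mean zero and variance $\nu^2/2$, and satisfies $\E e^{u\xi}\le e^{\tau\nu^2u^2/2}$ for $u\in\R$.
\end{enumerate}
\end{assumption}

Let $Y,A,E$ have columns $y(t_\ell),x(t_\ell),e(t_\ell)$, divided by $\sqrt L$. Then $Y=\Phi A+E$ and $X=AA^*$. We use a smoothing parameter
\[
n\in\{1,n_*\},\qquad n_*=\max\{1,\lfloor M/(400S^2)\rfloor\}.
\]
Put $m=M-2n+2$, and let $Y^{(i)}$ consist of rows $i,\dots,i+m-1$ of $Y$. The \emph{smoothed covariance matrix} is
\[
\hat Y_n=\sum_{i=0}^{2n-2}p_i\,Y^{(i)}(Y^{(i)})^*,\qquad p_i=\frac{n-|i-n+1|}{n^2}.
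\]
The weights sum to $1$ and are at most $1/n$. For $n=1$ this is the sample covariance $YY^*$.

\section{Signal space and its empirical estimation}\label{sec:space}

Let $U$ be an orthonormal basis of the range of $\Phi_m$. Let $\hat U$ consist of the $S$ leading orthonormal eigenvectors of $\hat Y_n$, and put $\dist(\hat U,U)=\|P_{\hat U}-P_U\|$. For $n=1$ and $\nu\le s$, it is shown in \cite{LZGL} that $\E\dist(\hat U,U)^2\lesssim M/N$. Smoothing removes the factor $M$.

\begin{theorem}\label{thm:space}
If $n=n_*$ and $N\ge CS^4\log M$, then $\E\dist(\hat U,U)^2\lesssim S^3/N$.
\end{theorem}

The noise-space correlation function of MUSIC changes by at most $\dist(\hat U,U)$ in the uniform norm. Its mean squared perturbation therefore obeys the same bound when MUSIC is run on $\hat Y_{n_*}$.

\section{Stability of ESPRIT and smoothed ESPRIT}\label{sec:esprit}

\subsection{The algorithms}

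ESPRIT solves $J_0\hat U\Psi\approx J_1\hat U$ by least squares, that is, by testing the equation against $J_0\hat U$. We test it against a space that is almost invariant under shifts.

\begin{alg}[Smoothed ESPRIT]\label{alg:1}
\leavevmode
\begin{enumerate}[1.]
\item Compute $\hat U$ from $\hat Y_n$.
\item For $0\le i<n$, let $K_i\in\C^{(m-1)\times S}$ contain the first $m-n$ rows of $\hat U$ in its rows $i,\dots,i+m-n-1$, and zeros elsewhere. Let $G$ consist of the $S$ leading orthonormal eigenvectors of $\cT=\frac1n\sum_iK_iK_i^*$.
\item Compute the eigenvalues $\hat z_j$ of $\hat\Psi=(G^*J_0\hat U)^{-1}G^*J_1\hat U$, and output $\hat\omega_j=-\arg(\hat z_j)/2\pi$. If the inverse does not exist, the output is arbitrary.
\end{enumerate}
\end{alg}

The matrix $\hat\Psi$ depends on $G$ only through its range. For $n=1$ this is the range of $J_0\hat U$, so the algorithm is exactly ESPRIT. It takes $O(M^2L+M^3)$ operations and does not use $\nu$, $X$ or $\Delta$.

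\subsection{Stability}

\begin{theorem}\label{thm:esprit}
The output of ESPRIT satisfies
\[
\E\,\md(\hat\Omega,\Omega)^2\lesssim\frac{S^6}{MN}+\frac{S^2M^2}{N^2}.
\]
\end{theorem}

For a single source, the high-SNR variance of ESPRIT has order $\nu^2/(LXM^2)\asymp1/(MN)$ \cite{RH}. So the first term is sharp in $M$ and $N$, and the algorithm must be changed to reach the CRB.

\begin{theorem}\label{thm:smooth}
If $N\ge CS^4\log M$, the output of Algorithm \ref{alg:1} with $n=n_*$ satisfies
\[
\E\,\md(\hat\Omega,\Omega)^2\lesssim\frac{S^8}{M^2N}.
\]
\end{theorem}

\section{Super-resolution for separated clumps}\label{sec:sr}

\begin{assumption}\label{ass:clumps}
$\Omega$ is a union of $R$ clumps. Each has at most $\lambda$ points and lies in an interval of length $1/(M-1)$. The number $\alpha=(M-1)\Delta$ satisfies $\alpha\le1$ and $(\lambda-1)\alpha<1$. Distinct clumps are at distance at least $20S^{1/2}\lambda^{5/2}\alpha^{-1/2}/(M-1)$.
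\end{assumption}

Under this assumption, \cite[Theorem 2.7]{LL} gives $\sigma_S(\Phi)^2\gtrsim_\lambda M\alpha^{2\lambda-2}/R$. With $\cR$ as in \eqref{eq:rate}, it follows that
\begin{equation}\label{eq:Nclump}
1/(M^2N)\lesssim_\lambda S^2\cR .
\end{equation}
Substituting this into Theorems \ref{thm:esprit} and \ref{thm:smooth} gives the next statement.

\begin{corollary}
Under Assumption \ref{ass:clumps}, ESPRIT satisfies $\E\,\md^2\lesssim_\lambda S^8M\cR+S^6M^6\cR^2$. If $M^2\cR\le c_\lambda/(S^6\log M)$, then Algorithm \ref{alg:1} with $n=n_*$ satisfies $\E\,\md^2\lesssim_\lambda S^{10}\cR$.
\end{corollary}

When $\nu\ge s$, the quartic term in \eqref{eq:N} dominates, and the exponent of $\SRF$ doubles.

\section{Cram\'er-Rao and minimax bounds}\label{sec:crb}

In this section the noise is Gaussian, so all constants are absolute.

\subsection{Background}

Let $H$ have columns $h_j=P_\Phi^\perp\phi'(\omega_j)$, and define
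\begin{equation}\label{eq:crb}
X_\nu=X\big(X+\nu^2(\Phi^*\Phi)^{-1}\big)^{-1}X,\qquad
\cF=\re\big(H^*H\odot X_\nu^T\big),\qquad
\CRB=\frac{\nu^2}{2L}\cF^{-1}.
\end{equation}
This is the stochastic CRB \cite{SN90}. It bounds the covariance of unbiased estimators when the amplitudes are Gaussian with unknown covariance $X$. Replacing $X_\nu$ by $X$ gives the deterministic bound $\CRB_0$ of \cite{SN89}, which is the one studied in \cite{LZGL}. Since $\nu^2(\Phi^*\Phi)^{-1}\preceq(\nu^2/s^2)X$,
\[
\CRB_0\preceq\CRB\preceq(1+\nu^2/s^2)\,\CRB_0 .
\]
The two therefore agree at high SNR. At low SNR, Theorem \ref{thm:lower} shows that $\CRB_0$ cannot be attained uniformly.

\subsection{Attaining the CRB}

\begin{alg}[Refinement]\label{alg:2}
\leavevmode
\begin{enumerate}[1.]
\item Run Algorithm \ref{alg:1} with $n=n_*$. Form $\hat\Phi$ and $\hat H$ from its output $\hat\Omega$, and put $\hat\nu^2=\lambda_{S+1}(\hat Y_{n_*})$.
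\item Compute $\hat A_0=\hat\Phi^\dagger Y$ and $\hat A=\big(I-\hat\nu^2(\hat\Phi^*\hat\Phi)^{-1}(\hat A_0\hat A_0^*)^{-1}\big)\hat A_0$.
\item Let $\hat t$ minimize $\|Y-\hat H\diag(t)\hat A\|_F$ over $t\in\R^S$. Output $\tilde\omega=\hat\omega+\hat t$ if $\hat t$ is uniquely defined and $\|\hat t\|_\infty\le\Delta_*(\hat\Omega)$. Otherwise output $\tilde\omega=\hat\omega$.
\end{enumerate}
\end{alg}

Step 2 is an empirical Wiener filter, and Step 3 is a linear least squares problem. We label $\hat\Omega$ by a permutation attaining $\md(\hat\Omega,\Omega)$, and take differences of locations in $(-1/2,1/2]$.

\begin{theorem}\label{thm:eff}
There are absolute constants $C,p$ with the following property. Let $0<\epsilon<1$, and let $\vartheta\ge1$ satisfy $X\succeq\vartheta^{-1}\diag(X_{11},\dots,X_{SS})$. Suppose that
\begin{equation}\label{eq:thresh}
N\ge C\big(S\vartheta(1+\nu/s)/\epsilon\big)^p\,(\SRF^2+\log M).
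\end{equation}
\begin{enumerate}[(a)]
\item There is an event $\cE$ with $\P(\cE)\ge1-\epsilon$ such that
\[
\E\big[(\tilde\omega-\omega)(\tilde\omega-\omega)^T1_\cE\big]\preceq(1+\epsilon)\,\CRB .
\]
\item If also $\vartheta\ge\lambda_1(X)/\lambda_S(X)$, then $\E\|\tilde\omega-\omega\|^2\le(1+\epsilon)\tr\CRB$.
\end{enumerate}
\end{theorem}

In (a), $\vartheta$ measures only the correlation between the sources, so their powers may differ arbitrarily.

\subsection{Lower bounds for all estimators}

Fix $\Omega$, $\kappa>0$ and a small absolute constant $c_0$. Let $\mathcal M(\Omega,\kappa)$ be the infimum over all estimators of the supremum of $\E\,\md(\hat\Omega,\Omega')^2$ over all pairs $(\Omega',A')$ with
\begin{equation}\label{eq:class}
\md(\Omega',\Omega)\le c_0\Delta_*/S,\qquad \tfrac\kappa3I\preceq A'A'^*\preceq3\kappa I .
\end{equation}
The estimators may be biased and may know $\Omega$, $\kappa$ and $\nu$. Define $s$ and $N$ by \eqref{eq:N} with $\lambda_S(X)=\kappa$, and put $\tilde s=\sqrt\kappa\,\sigma_S(\Phi_{2M}(\Omega))$.

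\begin{theorem}\label{thm:lower}
For every $\Omega$, $\kappa$, $\nu$ and $L\ge S$, we have $s\le\tilde s\le e^{4S^2}s$ and
\[
\mathcal M(\Omega,\kappa)\gtrsim\frac1{S^2}\min\Big\{\frac{\Delta_*^2}{S^2},\ \frac1{M^2L}\Big(\frac{\nu^2}{s^2}+\frac{\nu^4}{\tilde s^4}\Big)\Big\}.
\]
\end{theorem}

\begin{theorem}\label{thm:log}
Let $M\ge CS$ and $L\ge S$. Let $s,\nu>0$ be such that the number $N$ in \eqref{eq:N} is at most $c\,S^{-1}\log M$. Then every estimator has $\E\,\md^2\ge c$ at some pair $(\Omega,A)$ with $\Delta\ge1/M$ and $\sigma_S(\Phi)\sqrt{\lambda_S(X)}\ge s$.
\end{theorem}

\subsection{Optimality of smoothed ESPRIT}

\begin{corollary}\label{cor:opt}
For every $\Omega$, if $N\ge CS^6\log M+\SRF^2$, then
\[
\frac{e^{-16S^2}}{S^4M^2N}\lesssim\mathcal M(\Omega,\kappa)\lesssim\frac{S^{10}}{M^2N},
\]
and Algorithm \ref{alg:1} with $n=n_*$ achieves the upper bound. The exponential factor can be dropped if $\nu\le s$. If Assumption \ref{ass:clumps} holds and $\Omega$ contains $\lambda$ points equally spaced by $\Delta$, then $\mathcal M(\Omega,\kappa)\gtrsim_\lambda S^{-4}\min\{\Delta_*^2,\cR\}$ for all $N$.
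\end{corollary}

Together with \eqref{eq:Nclump}, this shows that both terms of \eqref{eq:rate} are sharp.

\section{Conclusion and discussion}\label{sec:disc}

For fixed $S$ and $N\gtrsim_S\SRF^2+\log M$, the local minimax risk has order $1/(M^2N)$ at every support, and a subspace method achieves it. In the range $\nu\le s$ considered in \cite{LZGL}, and for well-conditioned $X$, a threshold of the same order suffices to attain the CRB with its constant.

Some questions remain. We have not optimized the numerical constants or the powers of $S$. We do not know whether the threshold \eqref{eq:thresh} must depend on $\vartheta$ or $\nu/s$, or whether the second term in Theorem \ref{thm:esprit} is sharp. Finally, Corollary \ref{cor:opt} does not determine the risk when $N<\SRF^2$, where the sources cannot be resolved.

\section{Proofs}\label{sec:proofs}

\subsection{Preparation and proof of Theorem \ref{thm:space}}

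For a sequence $f$ and an interval $I$ of integers, write $\|f\|_I^2=\sum_{k\in I}|f(k)|^2$.

\begin{lemma}\label{lem:window}
Let $f(k)=\sum_{j=1}^Sc_jz_j^k$, and let $I\subseteq I'$ be intervals with $|I|\ge S$. Then
\[
\|f\|_{I'}^2\le\exp\big(8S^2(|I'|-|I|)/|I|\big)\,\|f\|_I^2 .
\]
\end{lemma}

\begin{proof}
By induction, translation and reflection, it suffices to treat $I=[1,l]$ and $I'=[0,l]$. Hal\'asz \cite{Halasz} showed that for each $r\ge1$ there is a polynomial $q$ of degree at most $r$ with $q(0)=1$, $q(1)=0$ and $|q|\le e^{2/r}$ on the unit circle. Take $r=\lfloor l/S\rfloor\ge l/(2S)$, and write $\prod_jq(z/z_j)=1+\sum_{k=1}^lq_kz^k$. This polynomial vanishes at every $z_j$, so $f(0)=-\sum_kq_kf(k)$. Parseval's identity gives $1+\sum_k|q_k|^2\le e^{8S^2/l}$. Now apply the Cauchy-Schwarz inequality.
\end{proof}

For both values of $n$, the lemma implies
\begin{equation}\label{eq:window}
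\sigma_S(\Phi_m)\ge\tfrac12\sigma_S(\Phi),\qquad
\sigma_S(J_0U),\ \sigma_S(J_1U)\ge e^{-4},\qquad
\|\delta_0^*U\|,\ \|\delta_{m-1}^*U\|\lesssim S/\sqrt M .
\end{equation}

Place the matrices $\sqrt{p_i}\,Y^{(i)}$ side by side. The result is $\bar Y=\Phi_m\bar A+\bar E$, where $\bar A$ has blocks $\sqrt{p_i}D^iA$. We have $\hat Y_n=\bar Y\bar Y^*$ and
\[
\bar X:=\bar A\bar A^*=\sum_ip_iD^iXD^{-i}\succeq\lambda_S(X)I .
\]
Define
\begin{gather*}
B=\Phi_m\bar X^{1/2},\quad W=\bar E\bar A^*\bar X^{-1/2},\quad \Xi=\bar E\bar E^*-\nu^2I,\quad
\Gamma=W+\Xi(B^\dagger)^*,\quad Z=P_{\hat U}^\perp B,\\
\rho=\|W\|/s+\|\Xi\|/s^2,\qquad \gamma=\|W\|_F+\|\Xi U\|_F/s .
\end{gather*}
By \eqref{eq:window}, $\sigma_S(B)\ge s/2$. Hence $\|\Gamma\|\le2s\rho$ and $\|\Gamma\|_F\le2\gamma$.

\begin{lemma}\label{lem:sub}
If $\rho\le1/8$, then $\|Z\|\le2\|\Gamma\|$ and $\|Z+P_{\hat U}^\perp\Gamma\|\le8\rho\|\Gamma\|$, and the same holds in the Frobenius norm. Moreover,
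\[
\dist(\hat U,U)\le8\min\{\rho,\gamma/s\},\qquad|\lambda_{S+1}(\hat Y_n)-\nu^2|\le\rho s^2 .
\]
\end{lemma}

\begin{proof}
Put $T=\hat Y_n-\nu^2I$. Then
\[
T=BB^*+BW^*+WB^*+\Xi=(B+W)(B+W)^*+\Xi-WW^* .
\]
By Weyl's inequality, all eigenvalues of $T$ after the first $S$ have modulus at most $\|\Xi\|+\|W\|^2\le\rho s^2$. This proves the last claim and bounds $\|P_{\hat U}^\perp T\|$.

Multiply the first expression for $T$ by $P_{\hat U}^\perp$ on the left and by $(B^\dagger)^*=B(B^*B)^{-1}$ on the right. Since $P_{\hat U}^\perp$ commutes with $T$,
\[
Z+P_{\hat U}^\perp\Gamma=(P_{\hat U}^\perp T)\,Z\,(B^*B)^{-1}-ZW^*(B^\dagger)^* .
\]
In either norm, the right side is at most the norm of $Z$ times
\[
4(\|\Xi\|+\|W\|^2)/s^2+2\|W\|/s\le4\rho\le1/2 .
\]
The first two claims follow. Finally, $\dist(\hat U,U)=\|ZB^\dagger\|\le4\|\Gamma\|/s$.
\end{proof}

\begin{lemma}\label{lem:noise}
Let $\chi=M/n$.
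\begin{enumerate}[(a)]
\item $\E\|\delta_a^*\Gamma\|^2\lesssim Ss^2/(nN)$ for each row $a$, and $(\E\gamma^4)^{1/2}\lesssim S\chi s^2/N$.
\item $\P(\rho>t)\le8M^2\exp(-ct^2N/\chi^2)$ for $0<t\le1$.
\item If $n=1$ and $N\ge M$, then $\E\rho^4\lesssim M^2/N^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The columns of $\bar A^*\bar X^{-1/2}$ are unit vectors, and a row of $\bar E$ contains each noise entry at most once. So every entry of $W$ is a linear form in the noise whose squared coefficients sum to at most $1/(nL)$. It is sub-Gaussian at scale $\nu/\sqrt{nL}$.

For a unit vector $u$, the number $\delta_a^*\Xi u$ is the average over $\ell$ of the centered quadratic forms $e(t_\ell)^*Ke(t_\ell)$, for a fixed matrix $K$. Column $a+i$ of $K$ is $p_i$ times a shifted copy of $u$, so $\|K\|_F^2=\sum_ip_i^2\le1/n$. By the Hanson-Wright inequality \cite[Theorem 6.2.1]{Ver}, the $L^4$ norm of $\delta_a^*\Xi u$ is $\lesssim\nu^2/\sqrt{nL}$. Now sum over the entries, using $\nu^2/L+\nu^4/(Ls^2)=s^2/N$.

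(b) A union bound over the entries of $W$ gives
\[
\P(\|W\|>ts/2)\le4M^2\exp\big(-ct^2N/(S\chi)\big),
\]
and $S\le\chi$. Let $\Xi_0=EE^*-\nu^2I$, and let $T$ be the cyclic shift on $\C^M$. Then $\Xi$ is a principal submatrix of $\sum_ip_iT^i\Xi_0T^{-i}$. In the orthonormal Fourier basis $\{f_k\}$, the $(k,l)$ entry of this sum has modulus
\[
|f_k^*\Xi_0f_l|\cdot\Big|\frac1n\sum_{a=0}^{n-1}e^{2\pi ia(k-l)/M}\Big|^2 .
\]
The second factor sums to $\chi$ along each row and column. Hence $\|\Xi\|\le\chi\max_{k,l}|f_k^*\Xi_0f_l|$. Each $f_k^*\Xi_0f_l$ is an average of $L$ independent centered variables that are sub-exponential at scale $\nu^2$. With $u=ts^2/(2\chi\nu^2)$, Bernstein's inequality gives
\[
\P(\|\Xi\|>ts^2/2)\le4M^2\exp(-cL\min\{u,u^2\}),
\]
and $L\min\{u,u^2\}\ge t^2N/(4\chi^2)$.

(c) The columns of $E$, and the rows of $W$, are independent sub-Gaussian vectors with covariance $(\nu^2/L)I$. Put $r=(M+u)/L$. The standard covariance bound \cite[Theorem 4.6.1]{Ver}, whose proof also applies over $\C$, gives $\|W\|\lesssim\nu\sqrt r$ and $\|\Xi\|\lesssim\nu^2(\sqrt r+r)$ with probability at least $1-4e^{-u}$. On that event $\rho\lesssim\sqrt{(M+u)/N}+(M+u)/N$. Integrate in $u$.
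\end{proof}

Let $\rho_0\le1/8$ be a small absolute constant. For $n=n_*$ we have $\chi\asymp S^2$. So part (b) gives
\begin{equation}\label{eq:fail}
\P(\rho>\rho_0)\lesssim S^4/(M^2N)\qquad\text{if }N\ge CS^4\log M .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:space}]
By Lemma \ref{lem:sub}, $\E\dist(\hat U,U)^2\le64\,\E\gamma^2/s^2+\P(\rho>\rho_0)$. Apply Lemma \ref{lem:noise}(a) and \eqref{eq:fail}.
\end{proof}

\subsection{Preparation and proofs of Theorems \ref{thm:esprit} and \ref{thm:smooth}}

In this subsection, deterministic statements assume $\rho\le\rho_0$. By Lemma \ref{lem:sub}, we may rotate $U$ so that $\|\hat U-U\|\lesssim\rho$. When $n=1$ we take $G=J_0\hat U$. In both cases $\|G\|\le1$.

\begin{lemma}\label{lem:G}
We have $\sigma_S(G^*J_0U)\gtrsim1$ and $\sigma_S(G^*J_0\hat U)\gtrsim1$. There is $\Theta\in\C^{S\times S}$ with $\|G^*J_1-\Theta G^*J_0\|\le2/n$.
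\end{lemma}

\begin{proof}
For $n=1$, use \eqref{eq:window} and $\Theta=0$. Let $n\ge2$, and put $\epsilon_0=\exp(8S^2n/(m-n))-1\le0.021$.

Define $K_i^0$ like $K_i$, with $U$ in place of $\hat U$. For a unit vector $c$, extend $f=Uc$ to an exponential sum on $\mathbb Z$. Then $K_i^0c$ is the vector $(f(k-i))_{k=0}^{m-2}$ with $n-1$ entries set to zero. That vector lies in the range of $\Phi_{m-1}$. By Lemma \ref{lem:window}, the deleted entries have squared norm at most $\epsilon_0\|K_i^0c\|^2$, and $(1+\epsilon_0)^{-1}\le\|K_i^0c\|^2\le1$. Hence
\[
\|K_i^0K_i^{0*}-P_{\Phi_{m-1}}\|\le\epsilon_0+\sqrt{\epsilon_0}<1/5 .
\]
Also $\|K_iK_i^*-K_i^0K_i^{0*}\|\le\dist(\hat U,U)$. So $\|\cT-P_{\Phi_{m-1}}\|\le1/4$ for small $\rho_0$. It follows that
\[
\lambda_S(\cT)\ge3/4,\qquad\lambda_{S+1}(\cT)\le1/4,\qquad\|P_{\Phi_{m-1}}^\perp G\|\le1/3 .
\]
With \eqref{eq:window}, this proves the bounds on the singular values.

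The columns of $G_a=J_a^*G$ are leading eigenvectors of $\cT_a=J_a^*\cT J_a$, for $a=0,1$. Since $J_1^*K_i=J_0^*K_{i+1}$, the difference $\cT_1-\cT_0$ telescopes:
\[
\cT_1-\cT_0=\tfrac1n\big(J_1^*K_{n-1}K_{n-1}^*J_1-J_0^*K_0K_0^*J_0\big).
\]
Its norm is at most $1/n$. The eigenvalue gap is at least $1/2$, so the Davis-Kahan theorem gives $\|G_1-G_0G_0^*G_1\|\le2/n$. Take $\Theta=G_1^*G_0$.
\end{proof}

\begin{lemma}\label{lem:pencil}
Let $\Pi=\hat U(G^*J_0\hat U)^{-1}G^*J_0$. For any $\Theta$, put $\cN=G^*J_1-\Theta G^*J_0$. Then $\hat\Psi$ is similar to $D+F$, where
\begin{equation}\label{eq:F}
F=(U^*\Phi_m)^{-1}(G^*J_0U)^{-1}\,\cN(\Pi-I)Z\,\bar X^{-1/2}.
\end{equation}
Consequently, $\md(\hat\Omega,\Omega)\lesssim\sqrt S\,\|\cN(\Pi-I)Z\|_F/s$.
\end{lemma}

\begin{proof}
We have $\Pi\Phi_m=\hat UT$, where $T=(G^*J_0\hat U)^{-1}G^*J_0\Phi_m$ is invertible. Since $J_1\Phi_m=J_0\Phi_mD$,
\[
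T^{-1}\hat\Psi T=(G^*J_0\Phi_m)^{-1}G^*J_1\Pi\Phi_m
=D+(G^*J_0\Phi_m)^{-1}G^*J_1(\Pi-I)\Phi_m .
\]
Now $G^*J_0(\Pi-I)=0$, so $G^*J_1$ may be replaced by $\cN$. Also $(\Pi-I)\hat U=0$, so the last $\Phi_m$ may be replaced by $P_{\hat U}^\perp\Phi_m=Z\bar X^{-1/2}$. This proves \eqref{eq:F}.

Sun's theorem \cite{Sun} states that for a normal $S\times S$ matrix $D$ and any $F$, the eigenvalues of $D+F$ can be ordered so that $\sum_j|\hat z_j-z_j|^2\le S\|F\|_F^2$. Since $|z_j|=1$, we have $|\hat\omega_j-\omega_j|_\T\le|\hat z_j-z_j|/2$. The last claim follows from \eqref{eq:window} and Lemma \ref{lem:G}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Lemma \ref{lem:G} gives $\|\Pi\|\lesssim1$ and a choice of $\Theta$ with $\|\cN\|\le2/n$. By Lemmas \ref{lem:sub} and \ref{lem:pencil},
\begin{equation}\label{eq:md}
\md(\hat\Omega,\Omega)\lesssim\sqrt S\,\gamma/(ns)\qquad\text{when }\rho\le\rho_0 .
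\end{equation}
By Lemma \ref{lem:noise}(a), the square of the right side has mean $\lesssim S^2\chi^3/(M^2N)\lesssim S^8/(M^2N)$. Add the probability in \eqref{eq:fail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:esprit}]
Here $n=1$ and $m=M$. We may assume $N\ge M$, since otherwise the bound is trivial. Define $\Psi$ by $J_1U=J_0U\Psi$, and take $\Theta=(\Psi^{-1})^*$. By \eqref{eq:window}, $\|\Theta\|\le e^4$. Replacing $G$ by $J_0U$ changes $\cN$ by $O(\rho)$. Therefore
\[
\cN=\Theta U^*(J_1^*J_1-J_0^*J_0)+O(\rho)
=\Theta U^*(\delta_{M-1}\delta_{M-1}^*-\delta_0\delta_0^*)+O(\rho).
\]
For $a\in\{0,M-1\}$, \eqref{eq:window} gives $\|\delta_a^*\hat U\|\lesssim S/\sqrt M+\rho$. Both $\Pi$ and $P_{\hat U}$ have $\hat U$ as a left factor. So Lemma \ref{lem:sub} yields
\[
\|\delta_a^*(\Pi-I)Z\|\lesssim\|\delta_a^*\Gamma\|+(S/\sqrt M+\rho)\|\Gamma\|_F .
\]
Using $S\le\sqrt M$ and $\|\Gamma\|_F\le2\sqrt Ss\rho$, we obtain
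\[
\|\cN(\Pi-I)Z\|_F\lesssim\frac S{\sqrt M}\big(\|\delta_0^*\Gamma\|+\|\delta_{M-1}^*\Gamma\|\big)+\frac{S^2}M\gamma+\sqrt S\,s\rho^2 .
\]
Lemmas \ref{lem:pencil} and \ref{lem:noise}(a) now give
\[
\E\,\md^2\lesssim\frac{S^4}{MN}+\frac{S^6}{MN}+S^2\,\E\rho^4+\P(\rho>\rho_0).
\]
The last term is at most $\rho_0^{-4}\E\rho^4$. Lemma \ref{lem:noise}(c) finishes the proof.
\end{proof}

\subsection{Preparation and proof of Theorem \ref{thm:eff}}

Identify $f\in\C^M$ with $\sum_kf(k)x^k$ modulo $x^M$. The vector $v(w)=(w^k)_{k<M}$ corresponds to $1/(1-wx)$. For a multiset $\cZ$ on the unit circle, let $\cU(\cZ)$ consist of all
\[
q(x)\Big/\prod_{z\in\cZ}(1-zx),\qquad\deg q<|\cZ| .
\]
This space has dimension at most $|\cZ|$ and increases with $\cZ$. It contains $v'(z)$ when $z$ is repeated. If the points are distinct, it is the span of the vectors $v(z)$.

For $|a|=|b|=1$, let $V_b$ be multiplication by $x/(1-bx)$. Then
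\[
\|V_b\|\le M,\qquad V_a-V_b=(a-b)V_aV_b,\qquad V_bv(w)=\frac{v(w)-v(b)}{w-b}.
\]
The operator $\cK_{a,b}=I-(a-b)V_b$ is multiplication by $(1-ax)/(1-bx)$. It maps $\cU(\cZ\cup\{a\})$ onto $\cU(\cZ\cup\{b\})$.

Let $u_j(w)$ be the component of $v(w)$ orthogonal to all $v(z_k)$ with $k\ne j$. Put $u_j=u_j(z_j)$, $d_j=\|u_j\|$ and $g_j=u_j/d_j^2$. The $g_j$ are the columns of $(\Phi^\dagger)^*$, so
\begin{equation}\label{eq:d}
S^{-1/2}\min_jd_j\le\sigma_S(\Phi)\le\min_jd_j .
\end{equation}
Since $V_{z_j}$ maps $v(z_k)$, $k\neq j$, into the range of $\Phi$,
\begin{equation}\label{eq:volt}
P_\Phi^\perp v(w)=(w-z_j)P_\Phi^\perp V_{z_j}u_j(w),\qquad
h_j=-2\pi iz_jP_\Phi^\perp V_{z_j}u_j .
\end{equation}
In the rest of this subsection, hats denote the same objects for a second support $\hat\Omega$, and $\hat z_j=e^{-2\pi i\hat\omega_j}$.

\begin{lemma}\label{lem:geom}
We have $Md_j/S^2\lesssim\|h_j\|\le2\pi Md_j$. Let $t=\omega-\hat\omega$, and suppose that $\eta=S\|t\|_\infty/\Delta_*\le c$. Then
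\begin{gather*}
\|\hat u_j-u_j\|\lesssim\eta d_j,\qquad
\|\hat h_j-h_j\|\lesssim\eta Md_j,\qquad
\|P_{\hat\Phi}^\perp v(z_j)-t_jh_j\|\lesssim\eta|t_j|Md_j,\\
|\hat g_j^*v(z_j)-1|\lesssim\eta,\qquad
|\hat g_j^*v(z_k)|\lesssim\frac{|t_k|\,d_k}{\Delta_*d_j}\quad(k\ne j).
\end{gather*}
\end{lemma}

\begin{proof}
The upper bound on $\|h_j\|$ follows from \eqref{eq:volt}. For the lower bound, let $n=n_*$ and let $g$ be column $j$ of $(\Phi_{M-n}^\dagger)^*$. Lemma \ref{lem:window} gives $\|g\|\lesssim1/d_j$. Consider the functional
\[
f\mapsto g^*\big(f(k+n)-z_j^nf(k)\big)_{k<M-n}.
\]
It has norm at most $2\|g\|$ and vanishes on the range of $\Phi$. Its value at $\phi'(\omega_j)$ has modulus $2\pi n$. Hence $\|h_j\|\gtrsim nd_j\gtrsim Md_j/S^2$.

For any set of indices, the product $\cK$ of the operators $\cK_{z_k,\hat z_k}$ is $I+O(\eta)$. It maps the span of the $v(z_k)$ onto the span of the $v(\hat z_k)$. So the projections onto these spans differ by $O(\eta)$.

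Take the indices $k\ne j$, and suppose first that $t_j=0$. By partial fractions, $\cK v(z_j)$ equals $\beta v(z_j)$ plus a combination of the $v(\hat z_k)$, where
\[
\beta=\prod_{k\ne j}\frac{z_j-z_k}{z_j-\hat z_k}=1+O(\eta).
\]
Thus $\beta\hat u_j$ is the component of $\cK u_j$ orthogonal to these $v(\hat z_k)$. This component is $u_j+O(\eta d_j)$. If $t_j\ne0$, first translate $\hat\Omega$ by $t_j$. This multiplies all vectors by a diagonal unitary matrix that is $I+O(\eta)$. The first estimate follows. The case $t_j=0$ also shows that
\begin{equation}\label{eq:uu}
\hat u_j(z_j)=u_j+O(\eta d_j).
\end{equation}

Now apply \eqref{eq:volt} to $\hat\Omega$. We have $P_{\hat\Phi}=P_\Phi+O(\eta)$, $V_{\hat z_j}=V_{z_j}+O(\eta M)$ and $z_j-\hat z_j=-2\pi iz_jt_j(1+O(\eta))$. This gives the second and third estimates. The fourth follows from \eqref{eq:uu}, because $\hat g_j^*v(z_j)=\hat g_j^*\hat u_j(z_j)$.

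For the last estimate, let $\cK=\cK_{\hat z_j,\hat z_k}$. For $w\ne\hat z_k$,
\[
\hat g_j^*\cK v(w)=\frac{w-\hat z_j}{w-\hat z_k}\,\hat g_j^*v(w).
\]
This vanishes at $w=\hat z_l$ for every $l\ne k$. If $t_k\ne0$, take $w=z_k$ and use \eqref{eq:uu}:
\[
\frac{|z_k-\hat z_j|}{|z_k-\hat z_k|}\,|\hat g_j^*v(z_k)|
=|\hat g_j^*\cK\hat u_k(z_k)|\lesssim(1+M|\hat z_j-\hat z_k|)\frac{d_k}{d_j}.
\]
It remains to note that $|z_k-\hat z_j|\asymp|\hat z_k-\hat z_j|\gtrsim\Delta$. The case $t_k=0$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eff}]
In this proof, $\lessapprox$ and $O(\cdot)$ hide factors $C(S\vartheta(1+\nu/s)/\epsilon)^C$ with $C$ absolute. Let $\delta$ be the reciprocal of a sufficiently large factor of this form. The hidden factors do not depend on $\delta$. The constants in \eqref{eq:thresh} are chosen after $\delta$. The quantities $\rho$ and $\gamma$ refer to $n=n_*$.

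\emph{Step 1: the good event.}
Write $k\Omega$ for the multiset in which each $z_j$ appears $k$ times. For $r\ge0$, let $P_r$ project onto $\cU((2r+4)\Omega)$. These projections are deterministic and have rank at most $(2r+4)S$. With $W_0=EA^*X^{-1/2}$ and $\Xi_0=EE^*-\nu^2I$, put
\[
\mu=\gamma+\sum_r8^{-r}\|P_rW_0\|_F+\frac1s\sum_{r,r'}8^{-r-r'}\|P_r\Xi_0P_{r'}\|_F .
\]
In fixed orthonormal bases, the entries of $W_0$ and $\Xi_0$ have $L^4$ norms $\lesssim\nu/\sqrt L$ and $\lesssim\nu^2/\sqrt L$. With Lemma \ref{lem:noise}(a), this gives $\E\mu^4\lessapprox s^4/N^2$. Define
\[
\cE=\{\rho\le\delta,\ \mu\le\delta s/\SRF\}.
\]
By Lemma \ref{lem:noise}(b), Markov's inequality and \eqref{eq:thresh}, $\P(\cE^c)\le\epsilon$. Steps 2 to 4 take place on $\cE$.

\emph{Step 2: the initial error.}
Put $b_j=\sqrt{X_{jj}}$, $\mathsf b=\diag(b_j)$ and $w_j=d_jb_j\ge s$. By Lemma \ref{lem:window}, row $j$ of $(U^*\Phi_m)^{-1}$ has norm at most $2/d_j$. Since $\bar X\succeq\vartheta^{-1}\mathsf b^2$, column $k$ of $\bar X^{-1/2}$ has norm at most $\sqrt\vartheta/b_k$. So \eqref{eq:F} and Lemma \ref{lem:G} give $|F_{jk}|\lessapprox\mu/(Md_jb_k)$.

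The Gershgorin discs of $\mathsf b^{-1}(D+F)\mathsf b$ therefore lie within $O(\mu/(Mw_j))$ of the points $z_j$. These radii are $O(\delta\Delta_*)$, so the discs are disjoint and each contains one eigenvalue. With $t=\omega-\hat\omega$ and $y_j=Mw_jt_j$, we conclude that
\[
\|y\|\lessapprox\mu,\qquad\|t\|_\infty\lessapprox\delta\Delta_* .
\]

Rescale as follows:
\begin{gather*}
\Phi_\sharp=\Phi\mathsf b,\qquad A_\sharp=\mathsf b^{-1}A,\qquad X_\sharp=A_\sharp A_\sharp^*,\qquad W_\sharp=EA_\sharp^*,\\
\cG=(\Phi^\dagger)^*\mathsf b^{-1},\qquad H_\sharp=H\diag(Md_j)^{-1}.
\end{gather*}
Define $\hat\cG$ and $\hat H_\sharp$ from $\hat\Phi$ and $\hat H$, using the same $b_j$ and $d_j$. Then $\vartheta^{-1}I\preceq X_\sharp\preceq SI$ and $\|\cG\|\le\sqrt S/s$. Lemma \ref{lem:geom} gives
\begin{equation}\label{eq:close}
\begin{gathered}
\hat\cG=\cG+O(\delta/s),\qquad\hat H_\sharp=H_\sharp+O(\delta),\qquad T:=\hat\cG^*\Phi_\sharp=I+O(\delta),\\
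P_{\hat\Phi}^\perp\Phi_\sharp=H_\sharp\diag(y)+O(\delta\mu).
\end{gathered}
\end{equation}
For the off-diagonal entries of $T$, we used $|T_{jk}|\lesssim|y_k|\,\SRF/w_j\lessapprox\delta$.

\emph{Step 3: the noise near $\hat\Omega$.}
The columns of $\cG,\hat\cG,H_\sharp,\hat H_\sharp$ lie in the random space $\cV=\cU(2\Omega\cup2\hat\Omega)$. Let $\cK=\prod_j\cK_{\hat z_j,z_j}^2$. Then $\|\cK-I\|\le1/8$, and $\cK$ maps $\cU(k\Omega\cup2\hat\Omega)$ into $\cU((k+2)\Omega)$. Every $f\in\cV$ equals $\sum_r\cK(I-\cK)^rf$. By induction, the $r$-th term lies in the range of $P_r$. Its norm is at most $2\cdot8^{-r}\|f\|$. Hence
\begin{equation}\label{eq:loc}
\|P_\cV W_\sharp\|\lessapprox\mu,\qquad\|P_\cV\Xi_0P_\cV\|\lesssim s\mu .
\end{equation}

\emph{Step 4: the normal equations.}
We have
\[
YY^*=\Phi_\sharp X_\sharp\Phi_\sharp^*+\Phi_\sharp W_\sharp^*+W_\sharp\Phi_\sharp^*+\Xi_0+\nu^2I .
\]
Put $\Sigma=X_\sharp+\nu^2\cG^*\cG$ and $Q=I-\nu^2\Sigma^{-1}\cG^*\cG=\Sigma^{-1}X_\sharp$. By \eqref{eq:close}, \eqref{eq:loc} and the bound $|\hat\nu^2-\nu^2|\le\delta s^2$ from Lemma \ref{lem:sub},
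\[
\hat\Sigma:=\hat\cG^*YY^*\hat\cG=\Sigma+O(\delta),\qquad
\hat Q:=I-\hat\nu^2\hat\Sigma^{-1}\hat\cG^*\hat\cG=Q+O(\delta).
\]
Since $\hat H_\sharp^*\hat\cG=0$, the same estimates give
\begin{align*}
\hat H_\sharp^*YY^*\hat\cG
&=\hat H_\sharp^*\Phi_\sharp(X_\sharp T^*+W_\sharp^*\hat\cG)+\hat H_\sharp^*(W_\sharp T^*+\Xi_0\hat\cG)\\
&=H_\sharp^*H_\sharp\diag(y)X_\sharp+H_\sharp^*(W_\sharp+\Xi_0\cG)+O(\delta\mu).
\end{align*}
In this notation, $\mathsf b^{-1}\hat A=\hat Q^*\hat\cG^*Y$. With $\hat y_j=Mw_j\hat t_j$, the normal equations of Algorithm \ref{alg:2} are
\[
\re\big(\hat H_\sharp^*\hat H_\sharp\odot(\hat Q^*\hat\Sigma\hat Q)^T\big)\,\hat y
=\re\diag\big(\hat H_\sharp^*YY^*\hat\cG\hat Q\big),
\]
where $\diag$ extracts the diagonal as a vector.

Put $K=Q^*\Sigma Q=X_\sharp Q=\mathsf b^{-1}X_\nu\mathsf b^{-1}$ and
\[
\cF_\sharp=\re(H_\sharp^*H_\sharp\odot K^T)=\diag(Mw_j)^{-1}\cF\diag(Mw_j)^{-1}.
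\]
For real $u$ we have $u^T\cF_\sharp u=\|H_\sharp\diag(u)K^{1/2}\|_F^2$. The matrices $K$ and $K^{-1}$ are $O(1)$. By Lemma \ref{lem:geom}, the column norms of $H_\sharp$ lie between $c/S^2$ and $2\pi$. So $\cF_\sharp$ and $\cF_\sharp^{-1}$ are $O(1)$.

The normal equations now read
\[
(\cF_\sharp+O(\delta))\,\hat y=\cF_\sharp y+\zeta+O(\delta\mu),\qquad
\zeta:=\re\diag\big(H_\sharp^*(W_\sharp+\Xi_0\cG)Q\big).
\]
By \eqref{eq:loc}, $\zeta=O(\mu)$. Thus $\hat y$ is unique and $\hat y-y=\cF_\sharp^{-1}\zeta+O(\delta\mu)$. In particular $\|\hat t\|_\infty\lessapprox\delta\Delta_*$, so the step is accepted. Since $\tilde\omega-\omega=\hat t-t$, we have shown that on $\cE$
\begin{equation}\label{eq:exp}
\tilde\omega-\omega=\xi+r,\qquad
\xi=\diag(Mw_j)^{-1}\cF_\sharp^{-1}\zeta,\qquad
r^T\CRB^{-1}r\lessapprox\delta^2\mu^2L/\nu^2 .
\end{equation}

\emph{Step 5: the covariance.}
The vector $\zeta$ is defined on the whole probability space and has mean zero. For real $u$, put $O_u=H_\sharp\diag(u)Q^*$. Then
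\[
u^T\zeta=\re\tr\big((O_uA_\sharp)^*E\big)+\re\tr\big(\Xi_0\cG O_u^*\big).
\]
The first term is odd in $E$ and the second is even, so they are uncorrelated. The first has variance $\frac{\nu^2}{2L}\|O_uA_\sharp\|_F^2$.

For Hermitian $B_0$, the variance of $\tr(\Xi_0B_0)$ is $\frac{\nu^4}L\|B_0\|_F^2$. Because $(\cG O_u^*)^2=0$, the Hermitian part of $\cG O_u^*$ has squared Frobenius norm $\frac12\|\cG O_u^*\|_F^2$. So the second term has variance $\frac{\nu^4}{2L}\|\cG O_u^*\|_F^2$. The two variances add up to
\[
\frac{\nu^2}{2L}\tr(O_u\Sigma O_u^*)=\frac{\nu^2}{2L}\,u^T\cF_\sharp u .
\]
Hence $\E\,\xi\xi^T=\CRB$ exactly.

By \eqref{eq:exp}, $\E[r^T\CRB^{-1}r\,1_\cE]\lessapprox\delta^2$, and this is at most $(\epsilon/5)^2$ by the choice of $\delta$. The Cauchy-Schwarz and Minkowski inequalities give, for every real $u$,
\[
\E\big[(u^T(\tilde\omega-\omega))^21_\cE\big]\le(1+\epsilon/5)^2\,u^T\CRB\,u\le(1+\epsilon/2)\,u^T\CRB\,u .
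\]
This proves (a).

\emph{Step 6: the bad event.}
Assume $\vartheta\ge\lambda_1(X)/\lambda_S(X)$. We have $\CRB_{jj}\ge\nu^2/(2L\cF_{jj})$ and $\cF_{jj}\le4\pi^2M^2d_j^2X_{jj}$. With \eqref{eq:d}, this gives $1/(M^2N)\lessapprox\tr\CRB$.

The acceptance rule ensures that $\|\tilde\omega-\omega\|_\infty\le3\,\md(\hat\Omega,\Omega)+\Delta_*$. On $\{\rho\le\delta\}\setminus\cE$ we have $\mu>\delta s/\SRF$, that is, $\Delta_*<\mu/(\delta Ms)$. Together with \eqref{eq:md}, this gives $\|\tilde\omega-\omega\|\lessapprox\mu/(\delta Ms)$ on that set. Therefore
\[
\E\big[\|\tilde\omega-\omega\|^21_{\cE^c}\big]
\lessapprox\frac{\SRF^2\,\E\mu^4}{\delta^4M^2s^4}+\P(\rho>\delta)
\lessapprox\frac1{M^2N}\Big(\frac{\SRF^2}{\delta^4N}+M^4Ne^{-c\delta^2N/S^4}\Big).
\]
Under \eqref{eq:thresh}, the left side is thus at most $\frac\epsilon2\tr\CRB$. Adding the bound of Step 5 proves (b).
\end{proof}

\subsection{Proofs of the lower bounds}

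We use Le Cam's method \cite{Tsy} in the following form. Suppose that two priors each give mass at least $0.9$ to the parameter class, and that their supports $\Omega$ are at matching distance at least $d$. If the two laws of the data are within $1/4$ in total variation, then the minimax risk is $\gtrsim d^2$. By Pinsker's inequality, a Kullback-Leibler divergence of at most $1/8$ suffices.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The bounds on $\tilde s$ follow from Lemma \ref{lem:window}. Let $q\in\C^S$ be a unit vector and let $0<\theta\le c_0\Delta_*/S$. Consider the unitary matrix
\[
D'=D\big(I+(e^{i\theta}-1)qq^*\big).
\]
We have $\|D'-D\|\le\theta$ and $|z_j-z_k|\ge4\Delta$. By the Bauer-Fike theorem and continuity in $\theta$, exactly one eigenvalue $z_j'$ of $D'$ lies within $\theta$ of each $z_j$. Let $\Omega'$ be the corresponding support. Since $\det D'=e^{i\theta}\det D$, the small angles $\arg(z_j'/z_j)$ sum to $\theta$. Hence
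\[
\theta/(2\pi S)\le\md(\Omega,\Omega')\le\theta/4 .
\]

Let $v_j$ be a unit eigenvector for $z_j'$. From $\|(D-z_j')v_j\|\le\theta$, the coordinates of $v_j$ other than the $j$-th have norm at most $\theta/(3\Delta)$. So $|\one^Tv_j|\in[0.9,1.1]$, where $\one$ is the vector of ones.

The rows of $\Phi$ are $\one^TD^k$. Let $\Upsilon$ have rows $\one^TD'^k$ for $0\le k<M$. Then
\[
\Upsilon A=\Phi(\Omega')A',\qquad A'=\diag(\one^Tv_j)\,[v_1\cdots v_S]^*A .
\]
If $\frac\kappa2I\preceq AA^*\preceq2\kappa I$, then both $(\Omega,A)$ and $(\Omega',A')$ satisfy \eqref{eq:class}. Put $f(a)=\one^TD^aq$. Telescoping gives
\begin{equation}\label{eq:tel}
D'^k-D^k=(e^{i\theta}-1)\sum_{a=1}^kD^aq\,q^*D'^{\,k-a}.
\end{equation}

\emph{The quadratic term.}
Choose $q$ with $\|\Phi q\|=\sigma_S(\Phi)$, and fix $A$ with $AA^*=\kappa I$. By \eqref{eq:tel}, each row of $\Upsilon-\Phi$ has norm at most $\theta\sum_{a=1}^{M-1}|f(a)|\le\theta\sqrt M\sigma_S(\Phi)$. The divergence between the two laws of the data is
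\[
L\|(\Upsilon-\Phi)A\|_F^2/\nu^2\le L\theta^2M^2s^2/\nu^2 .
\]
We may therefore take $\theta=c\min\{\Delta_*/S,\ \nu/(Ms\sqrt L)\}$.

This proves the theorem if $\nu\le s$, because the quartic term is then the smaller one. It also proves it if $\nu>s$ and $L<CS$, because then $\theta\gtrsim\Delta_*/S$.

\emph{The quartic term.}
Let $L\ge CS$. Draw the $x(t_\ell)$ independently from the complex normal law with covariance $\kappa I$. Then $\frac\kappa2I\preceq AA^*\preceq2\kappa I$ with probability at least $0.9$. Under the two hypotheses, the snapshots are independent centered Gaussian vectors with covariances $\kappa\Phi\Phi^*+\nu^2I$ and $\kappa\Upsilon\Upsilon^*+\nu^2I$.

Choose $q$ so that $\|f\|_{(-M,M]}=\tilde\sigma:=\sigma_S(\Phi_{2M})$. Put $f_1(b)=q^*D'^b\one$. By \eqref{eq:tel},
\[
f_1(b)=\overline{f(-b)}+(e^{i\theta}-1)\sum_{a=1}^b(q^*D^aq)\,f_1(b-a).
\]
Young's inequality gives $\|f_1\|_{[0,M)}\le\tilde\sigma+\theta M\|f_1\|_{[0,M)}$, so $\|f_1\|_{[0,M)}\le2\tilde\sigma$.

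The matrices $\Phi\Phi^*$ and $\Upsilon\Upsilon^*$ are Hermitian Toeplitz, with entries $\one^TD^k\one$ and $\one^TD'^k\one$. By \eqref{eq:tel}, for $0\le k<M$ these entries differ by at most
\[
\theta\sum_{a=1}^k|f(a)f_1(k-a)|\le2\theta\tilde\sigma^2 .
\]
So the two covariances differ by at most $2\theta M\tilde s^2$ in the Frobenius norm, and both dominate $\nu^2I$. When $2\theta M\tilde s^2\le\nu^2/2$, the inequality $x-\log(1+x)\le x^2$ for $|x|\le1/2$ bounds the divergence by $4L\theta^2M^2\tilde s^4/\nu^4$. We may therefore take $\theta=c\min\{\Delta_*/S,\ \nu^2/(M\tilde s^2\sqrt L)\}$.

In both constructions the risk is $\gtrsim\theta^2/S^2$. Taking the larger of the two bounds completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Put $\kappa=s^2/M$, $g=s^2/\nu^2$ and $L'=L-S+1\ge L/S$. For $j<S$, place source $j$ at $(j-1)/M$, with amplitude $\sqrt{L\kappa}$ in snapshot $j$ and zero otherwise. Place the last source at $k/M$, with an amplitude vector $x$ supported on the remaining $L'$ snapshots. Then $\Phi^*\Phi=MI$ and $X$ is diagonal. The pair lies in the required class whenever $\|x\|^2\ge L\kappa$.

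Let $P_0$ be the law of the data without the last source. After a discrete Fourier transform, that source affects only row $k$. The likelihood ratios for different $k$ are therefore independent under $P_0$, and have a common second moment $m_2$. There are two cases.
\begin{itemize}
\item If $g\ge1/(200S)$, fix $x$ with $\|x\|^2=L\kappa$. Then $m_2=e^{2Lg}\le e^{CSN}$.
\item Otherwise, let $x$ have independent complex normal entries of variance $100\kappa L/L'$. Then $\|x\|^2\ge L\kappa$ with probability at least $0.9$. With $a=100gL/L'\le1/2$, we have $m_2=(1-a^2)^{-L'}\le e^{2L'a^2}\le e^{CSN}$.
\end{itemize}
In both cases $m_2\le\sqrt M$ if $c$ is small.

Let $k/M$ be uniform on the grid points of $[1/4,3/8]$ under the first prior, and on those of $[5/8,3/4]$ under the second. Each resulting law has $\chi^2$ divergence $\lesssim m_2/M\le M^{-1/2}$ from $P_0$. So the two laws are within $1/4$ in total variation when $M\ge CS$. The fixed sources lie in $[0,1/8]$, so supports drawn from the two priors are at matching distance at least $1/8$. Le Cam's method finishes the proof.
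\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:opt}]
The general lower bounds follow from Theorem \ref{thm:lower}, since $N\ge\SRF^2$ means $1/(M^2N)\le\Delta_*^2$.

For a pair in \eqref{eq:class}, Lemma \ref{lem:geom} gives $d_j'\ge d_j/2$. By \eqref{eq:d}, its signal strength satisfies $s'^2\gtrsim s^2/S$, and so $N'\gtrsim N/S^2$. Theorem \ref{thm:smooth} gives the upper bound.

Finally, suppose that $\Omega$ contains $\lambda$ points equally spaced by $\Delta$. Put the alternating binomial coefficients of order $\lambda-1$ on these points. The resulting exponential sum has modulus $|1-e^{-2\pi ik\Delta}|^{\lambda-1}$ at $k$. Hence
\[
\sigma_S(\Phi)^2\le\sigma_S(\Phi_{2M})^2\le2M(4\pi M\Delta)^{2\lambda-2}\lesssim_\lambda M\,\SRF^{2-2\lambda}.
\]
Substitute this into Theorem \ref{thm:lower}.
\end{proof}

\end{document}
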